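\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\dual}{^{\vee}}

\begin{document}

\title[Quartic fourfolds in characteristic $3$]{Unirationality of general quartic fourfolds in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general quartic hypersurface in $\P^5$
over an algebraically closed field of characteristic $3$ is unirational.
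The same construction gives a family of smooth unirational quartic threefolds of codimension $5$.
\end{abstract}

\maketitle

\section{Introduction}
A variety over a field $k$ is called \emph{unirational}
if some projective space admits a dominant rational map to it defined over $k$.
The map is not required to be separable.
A \emph{quartic $n$-fold} is the hypersurface $X_F\subset \P^{n+1}$
defined by a form $F$ of degree $4$.
We say that a \emph{general} quartic $n$-fold has a property
if the property holds for every $F$ in a dense Zariski open subset of the space of forms.

Morin~\cite{Morin} proved that a general complex quartic $n$-fold is unirational for $n\ge 5$;
a modern treatment was given by Conte and Murre~\cite{CM}.
For large $n$, all smooth complex quartic $n$-folds are unirational~\cite{HMP}.
In dimensions $3$ and $4$ there are special examples.
Segre~\cite{Segre} found smooth unirational quartic threefolds,
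which became counterexamples to the L\"uroth problem through the work of Iskovskikh and Manin~\cite{IM},
and Marchisio~\cite{Marchisio} enlarged them to a family of dimension $54$ in the $\P^{69}$ of quartic threefolds.
In characteristic $3$, the Fermat quartics of even dimension are unirational~\cite{SK}.
Whether a general quartic threefold or fourfold is unirational is a classical problem.
We know of no earlier answer in any odd characteristic.
(In characteristic $0$, the preprint~\cite{Maguire} claims that all rationally connected varieties are unirational.
We make no use of this claim.)

We solve the problem for fourfolds in characteristic $3$.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $3$, and let $n\ge 4$.
Then a general quartic $n$-fold over $k$ is unirational.
\end{theorem}

The proof yields a more precise statement, which needs the following notion.
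Let $n\ge 3$, and let
$$
s,\;t,\;r_1,\;r_2,\;r_3,\;w_1,\;\dots,\;w_{n-3}
$$
be homogeneous coordinates of $\P^{n+1}$.

\begin{definition}\label{def:special}
A quartic form $F$ is \emph{special} if its restriction to the subspace $w_1=\dots=w_{n-3}=0$ is
\begin{equation}\label{eq:special}
a s^3+b t^3+q_0 s^2+q_1 st+q_2 t^2+c_0 s+c_1 t+e,
\end{equation}
where $a$, $b$, $q_i$, $c_j$, $e$ are forms in $r_1, r_2, r_3$ of degrees $1,1,2,3,4$, respectively.
The vector space of special forms is denoted by $A_n$.
For $F\in A_n$, we denote by $R_F\subset \P^1\times \P^2$ the subscheme
$$
q_0 s^2+q_1 st+q_2 t^2=0.
$$
\end{definition}

We will see that, for $n\ge 4$, every quartic form over an algebraically closed field of characteristic $3$
becomes special after a linear change of coordinates.
Theorem~\ref{thm:main} is then a consequence of the next result.

\begin{theorem}\label{thm:special}
For each $n\ge 3$, there is a dense open subset $A_n^\circ$ of $A_n$, defined over $\F_3$, with the following property.
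Let $k$ be a perfect field of characteristic $3$, and let $F\in A_n^\circ(k)$.
Then $X_F$ is smooth, $R_F$ is a del Pezzo surface of degree $2$,
and $X_F$ is unirational over $k$ whenever $R_F$ is.
In particular, $X_F$ is unirational over $k$ if $k$ is algebraically closed or finite.
\end{theorem}

We use the classical construction of Morin and Segre.
The lines that meet a quartic with multiplicity at least $3$ at a smooth point $x$ are parametrized by a quadric,
and such a line has a fourth point of intersection.
As $x$ moves on a unirational surface, these fourth points are expected to fill the quartic.
The difficulty is to find a surface over which the bundle of quadrics has a rational section.
For $n\ge 5$ the theorem of Tsen and Lang provides the section,
and in characteristic $2$ it exists after a purely inseparable base change.
Neither argument applies to fourfolds in odd characteristic.

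Our new observation is that, in characteristic $3$,
a general point of the rational surface $R_F$ determines a line on which $F$ restricts to
\begin{equation}\label{eq:observation}
T\,(\alpha S^3+\delta T^3).
\end{equation}
The second factor is a cube.
Hence a purely inseparable covering of $R_F$ maps to $X_F$, and comes with the section that we need.

Theorem~\ref{thm:special} has two further consequences.

\begin{corollary}\label{cor:threefold}
Over an algebraically closed field of characteristic $3$,
the space $\P^{69}$ of quartic threefolds contains a locally closed subset of dimension $64$
whose members are smooth and unirational.
\end{corollary}

\begin{corollary}\label{cor:finite}
Among the quartic fourfolds defined over $\F_{3^m}$,
the proportion of those that are smooth and unirational over $\F_{3^m}$
has lower limit at least $1/5440$ as $m\to\infty$.
\end{corollary}

The plan of the paper is the following.
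Section~\ref{sec:inflection} puts the classical construction into formulas
and gives a test for its dominance that involves only one point.
Section~\ref{sec:flags} determines which quartics can be defined by special forms.
In Section~\ref{sec:param} we derive~\eqref{eq:observation} and prove the results above.
The last section carries out the construction for an explicit quartic over $\F_3$.

Our parametrization involves cube roots.
It does not prove separable unirationality, and it gives no information in characteristic $0$.
We also leave open whether \emph{every} smooth quartic fourfold in characteristic $3$ is unirational.

\section{Inflectional lines of quartic hypersurfaces}\label{sec:inflection}
In this section $k$ is an arbitrary field.
Let $V$ be a $k$-vector space of dimension $n+2$, which we also regard as an affine space,
and let $F$ be a quartic form on $V$.
For $x,u\in V$ we write
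$$
F(x+\tau u)=F(x)+F_1(x;u)\,\tau+F_2(x;u)\,\tau^2+F_3(x;u)\,\tau^3+F(u)\,\tau^4 .
$$
Thus $F_i$ has degree $4-i$ in $x$ and degree $i$ in $u$.
The bilinear form attached to the quadratic form $F_2(x;\,\cdot\,)$ is
$$
B(x;u,u'):=F_2(x;u+u')-F_2(x;u)-F_2(x;u').
$$

\begin{definition}
An \emph{inflectional family} for $F$ is a $k$-scheme $\Sigma$ of finite type
together with two morphisms $x,y:\Sigma\to V$ such that
$$
F(x)=F_1(x;y)=F_2(x;y)=0 .
$$
\end{definition}

Fix an inflectional family.
We write $x$ and $y$ also for their values at a point $\sigma\in\Sigma$.
Put
$$
E:=\{\,(\sigma,u)\in \Sigma\times V \;\mid\; F_1(x;\,\cdot\,)\ne 0,\;\; F_1(x;u)=0\,\}.
$$
This is a vector bundle of rank $n+1$ over an open subset of $\Sigma$.
We define morphisms $v,\Psi: E\to V$ by
\begin{equation}\label{eq:vPsi}
v:=F_2(x;u)\,y-B(x;y,u)\,u,
\qquad
\Psi:=F(v)\,x-F_3(x;v)\,v .
\end{equation}
By linearity we have $F_1(x;v)=0$.
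Since $F_2(x;y)=0$, we also have
$$
F_2(x;v)=-F_2(x;u)\,B(x;y,u)^2+B(x;y,u)^2\,F_2(x;u)=0 .
$$
It follows that
\begin{equation}\label{eq:line}
F(Sx+Tv)=T^3\,\bigl(F_3(x;v)\,S+F(v)\,T\bigr),
\end{equation}
and therefore $F(\Psi)=0$.
Let $E^\circ\subset E$ be the open subset on which $B(x;y,u)$, $F_3(x;v)$ and $\Psi$ are all non-zero.
Then $\Psi$ induces a morphism
$$
\psi: E^\circ\to X_F .
$$
We call a point of $E^\circ$ \emph{good}
if the fiber of $\psi$ through it has dimension $\le 3$ at that point.
This notion does not change when $\Sigma$ is replaced by its reduced subscheme.

\begin{proposition}\label{prop:criterion}
Suppose that $X_F$ is geometrically integral,
that $\Sigma$ is a surface unirational over $k$,
and that $E^\circ$ has a good geometric point.
Then $X_F$ is unirational over $k$.
\end{proposition}

\begin{proof}
The variety $E^\circ$ is a non-empty open subset of a vector bundle over a unirational surface.
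Hence it is unirational over $k$, and its dimension is $n+3$.
The existence of a good point shows that the image of $\psi$ has dimension at least $n$.
So $\psi$ is dominant.
\end{proof}

Good points will be found by means of the next lemma.

\begin{lemma}\label{lem:good}
Let $\sigma_0\in \Sigma(\bar k)$, and put $x_0:=x(\sigma_0)$ and $y_0:=y(\sigma_0)$.
Let $z\in V\otimes \bar k$ be a vector with $F(z)=0$.
Assume the following:
\begin{itemize}
\item[(i)] $\sigma_0$ is an isolated point of
$Z:=\{\,\sigma\in \Sigma_{\bar k}\mid F_1(x;z)=F_2(x;z)=0\,\}$, and
\item[(ii)] $F_1(x_0;\,\cdot\,)\ne 0$, $\;B(x_0;y_0,z)\ne 0$ and $F_3(x_0;z)\ne 0$.
\end{itemize}
Then $(\sigma_0,z)$ is a good point of $E^\circ$.
\end{lemma}

\begin{proof}
By (i) and (ii), the point $(\sigma_0,z)$ lies on $E$.
Put $\beta:=B(x_0;y_0,z)$.
Since $F_2(x_0;z)=F(z)=0$, the values of~\eqref{eq:vPsi} at this point are
$$
v=-\beta z,\qquad \Psi=-\beta^4F_3(x_0;z)\,z .
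$$
Hence $(\sigma_0,z)\in E^\circ$, and its image is the point $[z]\in X_F$.

Let $(\sigma,u)$ be any geometric point of $\psi^{-1}([z])$.
Then $z=Sx+Tv$ for some scalars $S$ and $T$.
By~\eqref{eq:line}, the polynomial
$$
F(x+\tau z)=F\bigl((1+\tau S)\,x+\tau T\,v\bigr)
$$
is divisible by $\tau^3$.
Thus $\sigma\in Z$.
In a neighborhood of $(\sigma_0,z)$ this forces $\sigma=\sigma_0$.
Because $F_3(x;v)\ne 0$, the vector $v$ is then a linear combination of $x_0$ and $z$.
Because $B(x;y,u)\ne 0$, the vector $u$ is a linear combination of $y_0$ and $v$.
So, near $(\sigma_0,z)$, the fiber is contained in $\{\sigma_0\}\times\langle x_0,y_0,z\rangle$,
which has dimension $\le 3$.
\end{proof}

\section{Special flags in characteristic $3$}\label{sec:flags}
From now on the characteristic is $3$.
The quotient $\Sym^4V\dual/A_n$ has as a basis the eleven monomials
\begin{equation}\label{eq:eleven}
s^4,\quad s^3t,\quad s^2t^2,\quad st^3,\quad t^4,
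\qquad
r_is^2t,\quad r_ist^2\quad(i=1,2,3).
\end{equation}
Let $\Fl$ be the variety of flags $U\subset H$ of subspaces of $V$ with $\dim U=2$ and $\dim H=5$.
If $F$ vanishes on $U$, then the first-order part of $F|_H$ along $U$ is a linear map
$$
H/U\to \Sym^3U\dual .
$$
The cubes of linear forms span a subspace $C_U\subset \Sym^3U\dual$ of dimension $2$.
We say that the flag $U\subset H$ is \emph{special} for $F$
if $F|_U=0$ and the map above takes its values in $C_U$.
Then the Gauss map of the threefold $X_F\cap \P(H)$ along the line $\P(U)$ factors through the Frobenius morphism.
Lines of this kind on quartic surfaces occur in~\cite{Veniani}.

A form is special in the sense of Definition~\ref{def:special}
exactly when the standard flag
$$
\{r=w=0\}\subset\{w=0\}
$$
is special for it.
The pairs consisting of a flag and a form for which this flag is special
make up a vector subbundle $\mathcal A\subset \Fl\times \Sym^4V\dual$ of corank $11$.
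Let
$$
\pi:\mathcal A\to \Sym^4V\dual
$$
be the projection.
It is a proper morphism defined over $\F_3$.

\begin{proposition}\label{prop:flags}
\begin{itemize}
\item[(1)] If $n\ge 4$, then $\pi$ is surjective.
\item[(2)] If $n=3$, then the image of $\pi$ has codimension $5$.
\item[(3)] If $n=4$, then $\pi$ is generically \'etale of degree $5440$.
\end{itemize}
\end{proposition}

\begin{proof}
The action map $\GL(V)\times A_n\to \Sym^4V\dual$ factors through $\pi$.
Hence, at the point given by the standard flag and a form $F\in A_n$,
the image of $d\pi$ contains $A_n$
and all products of a linear form with a partial derivative of $F$.

Suppose that $n\ge 4$, and take
$$
F:=r_1s^3+r_2t^3+r_1r_3t^2+r_2r_3st+w_1(s^2t+r_3t^2).
$$
Write $D_i:=\partial F/\partial r_i$ and $D_w:=\partial F/\partial w_1$.
Modulo $A_n$ we have
$$
\begin{array}{lll}
sD_1\equiv s^4+r_3st^2, & tD_1\equiv s^3t, & \\[2pt]
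sD_2\equiv st^3+r_3s^2t, & tD_2\equiv t^4+r_3st^2, & \\[2pt]
sD_3\equiv r_1st^2+r_2s^2t,\quad & tD_3\equiv r_2st^2, & \\[2pt]
sD_w\equiv s^3t+r_3st^2, & tD_w\equiv s^2t^2, & r_iD_w\equiv r_is^2t\quad(i=1,2,3).
\end{array}
$$
The span of these classes contains $s^3t$, $s^2t^2$, $r_2st^2$ and the $r_is^2t$.
It then contains $r_1st^2$ and $r_3st^2$, and finally $s^4$, $st^3$ and $t^4$.
So it contains all of~\eqref{eq:eleven}.
Thus $d\pi$ is surjective at this point, and $\pi$ is dominant.
Since $\pi$ is proper, we obtain (1).

Suppose that $n=3$.
Then $\dim \Fl=6$, so that $\dim\mathcal A=\dim \Sym^4V\dual-5$.
We use the same form with $w_1=0$.
The six classes in the first three rows are unchanged, and they are linearly independent.
Hence $d\pi$ is injective at this point, which gives (2).

Suppose that $n=4$.
Then $\dim\Fl=11$, so the source and the target of $\pi$ have the same dimension.
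By the calculation above, $\pi$ is generically \'etale.
Its degree is the top Chern number of the quotient bundle $(\Fl\times \Sym^4V\dual)/\mathcal A$.
This bundle is an extension of $\Sym^4U\dual$ by $(H/U)\dual\otimes N$,
where $N:=\Sym^3U\dual/C_U$.
Let $l_1,l_2$ be the Chern roots of $U\dual$,
and put $\gamma_1:=l_1+l_2$ and $\gamma_2:=l_1l_2$.
We have
$$
c_5(\Sym^4U\dual)=32\,\gamma_1\gamma_2\,(3\gamma_1^2+4\gamma_2).
$$
The Chern roots of $N$ are $2l_1+l_2$ and $l_1+2l_2$.
By the Thom--Porteous formula \cite[Section~14.4]{Fulton},
the push-forward of $c_6((H/U)\dual\otimes N)$ to the Grassmannian $G(2,6)$ is the term of degree $3$ in
$$
\frac{c((V/U)\dual)}{c(N\dual)}
=\frac{1}{(1+\gamma_1+\gamma_2)(1-3\gamma_1+2\gamma_1^2+\gamma_2)},
$$
which is $10\gamma_1^3-6\gamma_1\gamma_2$.
On $G(2,6)$ the classes $\gamma_1^6\gamma_2$, $\gamma_1^4\gamma_2^2$ and $\gamma_1^2\gamma_2^3$
have degrees $5$, $2$ and $1$.
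The degree of $\pi$ is therefore
$$
32\,(30\cdot 5+22\cdot 2-24\cdot 1)=5440,
$$
as stated in (3).
\end{proof}

Assertion (3) will be used only for Corollary~\ref{cor:finite}.

\section{Parametrization}\label{sec:param}
\subsection{The inflectional family}
Let $F\in A_n(k)$, with restriction~\eqref{eq:special}.
We set $r_3=1$, and regard $a$, $b$, $q_i$, $c_j$, $e$ as polynomials in $r_1$ and $r_2$.
On the affine space with coordinates $(\lambda,r_1,r_2)$ we put
$$
q:=q_0+q_1\lambda+q_2\lambda^2,\qquad
d:=q_1+2q_2\lambda,\qquad
\alpha:=a+b\lambda^3 .
$$
Let $R_F^\circ$ be the subscheme given by $q=0$ and $d\,\alpha\ne 0$.
It is an open subscheme of $R_F$, with $\lambda=t/s$.
Since $d=\partial q/\partial\lambda$, it is \'etale over the $(r_1,r_2)$-plane.
On $R_F^\circ$ we have the regular functions
$$
\mu:=-\frac{c_0+c_1\lambda}{d},\qquad
\delta:=b\mu^3+q_2\mu^2+c_1\mu+e .
$$
We define
$$
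\Sigma_F:=\{\,(\lambda,r_1,r_2,\theta)\in R_F^\circ\times \A^1\;\mid\; \alpha\theta^3+\delta=0\,\}.
$$
The projection $\Sigma_F\to R_F^\circ$ is a universal homeomorphism.
In particular, $\Sigma_F$ is empty or of pure dimension $2$.
In the coordinates $(s,t,r_1,r_2,r_3)$, and with all $w_j$ equal to $0$, we put
\begin{equation}\label{eq:xy}
x:=(\theta,\;\lambda\theta+\mu,\;r_1,\;r_2,\;1),
\qquad
y:=(1,\;\lambda,\;0,\;0,\;0).
\end{equation}

\begin{proposition}\label{prop:family}
We have $F(x+\tau y)=\alpha\tau^3$ on $\Sigma_F$.
Hence $(\Sigma_F,x,y)$ is an inflectional family for $F$.
\end{proposition}

\begin{proof}
Put $y':=(0,\mu,r_1,r_2,1)$.
We evaluate~\eqref{eq:special} at $Sy+Ty'$, and use the identity $(\lambda S+\mu T)^3=\lambda^3S^3+\mu^3T^3$.
The result is
$$
F(Sy+Ty')=\alpha\,S^3T+q\,S^2T^2+(d\mu+c_0+c_1\lambda)\,ST^3+\delta\,T^4 .
$$
The two middle coefficients vanish on $R_F^\circ$, and we obtain~\eqref{eq:observation}.
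Since $x=\theta y+y'$, it follows that
$$
F(x+\tau y)=\alpha(\theta+\tau)^3+\delta=\alpha\tau^3,
$$
as required.
\end{proof}

\begin{remark}
There is a geometric reading of this calculation, which is not needed below.
Let $n=4$.
In characteristic $3$, a line through a point $y\in X_F$ with direction $u$
has a triple residual point, or lies on $X_F$, exactly when $F_2(y;u)=F_3(y;u)=0$.
These equations define an intersection of a quadric and a cubic in $\P^4$.
When $y$ lies on the line of a special flag, this intersection is singular at the point given by that line.
Suppose that it is a $K3$ surface whose only singularity is this point, of type $A_1$.
Let $h$ be the hyperplane class and $\varepsilon$ the exceptional class on the resolution.
Then $h-2\varepsilon$ is a second root of the N\'eron--Severi lattice,
and the fiber of $R_F\to\P^1$ over $y$ parametrizes the curve in this class.
\end{remark}

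\subsection{A good point}
It will be enough to exhibit a good point for a single special form, which need not be smooth or irreducible.

\begin{lemma}\label{lem:witness}
For every $n\ge 3$, the inflectional family $\Sigma_F$ of the special form
$$
F:=r_3(s^3+t^3)+r_3^2\,st+r_2r_3\,t^2+r_1r_3^3
$$
has a good point.
\end{lemma}

\begin{proof}
Here $q=\lambda(1+r_2\lambda)$.
Let $\sigma_0$ be the point $\lambda=r_1=r_2=\theta=0$.
Near $\sigma_0$ we have $\lambda=0$ on $\Sigma_F$, and hence $d=\alpha=1$, $\mu=0$ and $\delta=r_1$.
Thus
$$
x=(\theta,0,r_1,r_2,1),\qquad y=(1,0,0,0,0),\qquad \theta^3+r_1=0 .
$$
Take $z:=(0,1,0,0,0)$.
Then
$$
F(x+\tau z)=\theta\tau+r_2\tau^2+\tau^3 .
$$
So $F(z)=0$ and $F_3(x_0;z)=1$,
and the equations $F_1(x;z)=F_2(x;z)=0$ have $\sigma_0$ as an isolated solution.
Moreover we have $B(x_0;y_0,z)=1$ and $(\partial F/\partial r_1)(x_0)=1$.
Lemma~\ref{lem:good} therefore applies.
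\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
We let $F$ vary, and work over $\F_3$.
Let
$$
\mathcal S\subset A_n\times \A^4
$$
be the subscheme of points $(F,\lambda,r_1,r_2,\theta)$ that satisfy
$d\,\alpha\ne 0$, $q=0$ and $\alpha\theta^3+\delta=0$.
Its fiber over $F$ is $\Sigma_F$.
Let $\kappa$ and $\kappa'$ be the coefficients of $r_3^2s^2$ and $r_3^4$ in $F$.
None of the functions
$$
d,\qquad \alpha,\qquad q-\kappa,\qquad \delta-\kappa'
$$
involves $\kappa$ or $\kappa'$.
So the two equations of $\mathcal S$ express $\kappa$ and $\kappa'$ in terms of the other coordinates.
Hence $\mathcal S$ is isomorphic to a non-empty open subset of an affine space of dimension $\dim A_n+2$.
The fibers of $\mathcal S\to A_n$ have dimension at most $2$, so this morphism is dominant.

The formulas of Section~\ref{sec:inflection}, applied to~\eqref{eq:xy}, define a subscheme
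$\mathcal E^\circ\subset \mathcal S\times V$ whose fiber over $F$ is the scheme $E^\circ$ of $\Sigma_F$.
It is open in a vector bundle over an open subset of $\mathcal S$,
and it is non-empty by Lemma~\ref{lem:witness}.
Thus $\mathcal E^\circ$ is irreducible and dominates $A_n$.
Consider the morphism
$$
\Phi:\mathcal E^\circ\to A_n\times \P^{n+1},\qquad (F,\sigma,u)\mapsto (F,\psi(\sigma,u)).
$$
Its fibers are the fibers of the morphisms $\psi$ for the individual forms $F$.
By Chevalley's theorem \cite[13.1.3]{EGA},
the local dimension of the fibers of a morphism of finite type is upper semicontinuous on the source.
Hence the good points form an open subset of $\mathcal E^\circ$,
which is non-empty by Lemma~\ref{lem:witness}.
Its image in $A_n$ contains a dense open subset $A_n'$.

Next we check that $X_F$ is smooth for general $F\in A_n$.
The space $A_n$ contains all quartic forms in the square of the ideal of the line $r=w=0$,
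and these forms embed the complement of this line into a projective space.
By Bertini's theorem, $X_F$ is smooth outside the line.
At a point $(s:t)$ of the line,
the derivative of $F$ in the directions $r_1,r_2,r_3$ is the linear form $s^3a+t^3b$.
It is non-zero when $a$ and $b$ are linearly independent.

For general $F\in A_n$, the divisor $R_F$ of bidegree $(2,2)$ is smooth and connected,
and the three conics $q_i=0$ have no common point.
Then $R_F\to \P^2$ is finite of degree $2$.
By adjunction, $-K_{R_F}$ is the pull-back of a line.
So $R_F$ is a del Pezzo surface of degree $2$.
We define $A_n^\circ\subset A_n'$ to be the dense open subset
on which $X_F$ is smooth and $R_F$ has these properties.

Now let $k$ be perfect, let $F\in A_n^\circ(k)$, and assume that $R_F$ is unirational over $k$.
Since $F\in A_n'$, the scheme $\Sigma_F$ is non-empty.
Its reduced subscheme $\Sigma$ is an integral surface with function field $k(R_F)(\theta)$,
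and $\theta^3\in k(R_F)$.
Because $k$ is perfect, an embedding $k(R_F)\subset k(u_1,\dots,u_N)$ extends to an embedding
$$
k(\Sigma)\subset k(u_1^{1/3},\dots,u_N^{1/3}).
$$
Hence $\Sigma$ is unirational over $k$.
By Propositions~\ref{prop:family} and~\ref{prop:criterion}, so is $X_F$.

Finally, a del Pezzo surface over an algebraically closed field is rational.
Every del Pezzo surface of degree $2$ over a finite field is unirational over that field,
by Salgado, Testa and V\'arilly-Alvarado~\cite{STV} and Festi and van Luijk~\cite{FvL}.
This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:threefold}]
The morphism $\GL(V)\times A_n^\circ\to\mathcal A$ is dominant.
Hence the set of forms that are equivalent to a member of $A_n^\circ(k)$
contains a dense open subset of the image of $\pi$.
These forms define smooth unirational quartics by Theorem~\ref{thm:special}.
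We conclude by Proposition~\ref{prop:flags}\,(1) for $n\ge 4$,
and by Proposition~\ref{prop:flags}\,(2) for $n=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Put $Q:=3^m$.
We have $\dim\Sym^4V\dual=126$, $\dim A_4=115$ and $\dim \Fl=11$.
For each flag defined over $\F_Q$, choose coordinates over $\F_Q$ in which it is the standard flag,
and take the forms that belong to $A_4^\circ(\F_Q)$ in these coordinates.
In this way we obtain $(1+o(1))\,Q^{126}$ points of $\mathcal A(\F_Q)$
whose quartics are smooth and unirational over $\F_Q$.
By Proposition~\ref{prop:flags}\,(3), there is a proper closed subset of the irreducible variety $\mathcal A$
outside which $\pi$ is at most $5440$ to one.
This closed subset has $O(Q^{125})$ rational points.
Hence we have found at least $(1/5440+o(1))\,Q^{126}$ distinct forms.
\end{proof}

\section{Example}\label{sec:example}
We work out the construction for the special form
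$$
G:=r_1s^3+r_2t^3+r_3^2\,st+r_1^2\,t^2+r_1^3\,s+r_2^3\,t+r_3^4
$$
over $\F_3$.
Its partial derivatives with respect to $r_2$, $s$, $r_1$, $t$, $r_3$ are
$$
t^3,\qquad
r_3^2t+r_1^3,\qquad
s^3+2r_1t^2,\qquad
r_3^2s+2r_1^2t+r_2^3,\qquad
2r_3st+r_3^3 .
$$
At a common zero we find successively $t=0$, $r_1=0$, $s=0$, $r_2=0$ and $r_3=0$.
So $X_G$ is a smooth quartic threefold.

We have $q=\lambda(1+r_1^2\lambda)$, and we use the component $\lambda=0$.
On this component,
$$
d=1,\qquad \alpha=r_1,\qquad \mu=-r_1^3,\qquad
\delta=-r_1^9r_2+r_1^8-r_1^3r_2^3+1 .
$$
The substitution $r_1=\rho_1^3$, $r_2=\rho_2^3$ lets us extract the cube root:
$$
\theta=\frac{\rho_1^9\rho_2-\rho_1^8+\rho_1^3\rho_2^3-1}{\rho_1}.
$$
We obtain the inflectional family
$$
x=(\theta,\;-\rho_1^9,\;\rho_1^3,\;\rho_2^3,\;1),\qquad y=(1,0,0,0,0)
$$
on the rational surface $\Sigma:=\{\rho_1\ne 0\}\subset\A^2$.

For $z:=(-1,1,0,0,0)$ we have $B(x;y,z)=1$ and
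$$
G(x+\tau z)=(\theta+r_1^5+r_2^3)\,\tau+(r_1^2-1)\,\tau^2+(r_2-r_1)\,\tau^3 .
$$
The set $Z$ of Lemma~\ref{lem:good} thus lies on the two disjoint curves $r_1=\pm 1$.
On the curve $r_1=1$ we have $\theta^3=r_2^3+r_2+1$, so that $Z$ is given there by
$$
r_2^9+r_2^3+r_2+2=0 .
$$
This equation has finitely many roots, and $r_2=1$ is not one of them.
Each root therefore gives an isolated point $\sigma_0$ of $Z$ at which the coefficient of $\tau^3$ is non-zero.
The derivative of $G$ at $x(\sigma_0)$ is non-zero because $X_G$ is smooth.
By Lemma~\ref{lem:good} and Proposition~\ref{prop:criterion}, the threefold $X_G$ is unirational over $\F_3$.

The hypotheses of Lemma~\ref{lem:good} remain true when $G$ is extended to a form in more variables.
Hence, over any field of characteristic $3$,
every geometrically integral quartic hypersurface
whose equation restricts to $G$ on the subspace $w=0$ is unirational.

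\begin{thebibliography}{99}

\bibitem{CM}
A.~Conte and J.~P.~Murre,
\emph{On a theorem of Morin on the unirationality of the quartic fivefold},
Atti Accad. Sci. Torino Cl. Sci. Fis. Mat. Natur. \textbf{132} (1998), 49--59.

\bibitem{FvL}
D.~Festi and R.~van Luijk,
\emph{Unirationality of del Pezzo surfaces of degree $2$ over finite fields},
Bull. Lond. Math. Soc. \textbf{48} (2016), 135--140.

\bibitem{Fulton}
W.~Fulton,
\emph{Intersection theory}, second edition, Springer, Berlin, 1998.

\bibitem{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966).

\bibitem{HMP}
J.~Harris, B.~Mazur and R.~Pandharipande,
\emph{Hypersurfaces of low degree},
Duke Math. J. \textbf{95} (1998), 125--160.

\bibitem{IM}
V.~A.~Iskovskikh and Yu.~I.~Manin,
\emph{Three-dimensional quartics and counterexamples to the L\"uroth problem},
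Mat. Sb. \textbf{86} (1971), 140--166.

\bibitem{Maguire}
S.~Maguire,
\emph{Unirationality is the same thing as rational connectedness in characteristic zero},
preprint, arXiv:2608.03255.

\bibitem{Marchisio}
M.~Marchisio,
\emph{Unirational quartic hypersurfaces},
Boll. Unione Mat. Ital. Sez. B (8) \textbf{3} (2000), 301--314.

\bibitem{Morin}
U.~Morin,
\emph{Sull'unirazionalit\`a dell'ipersuperficie del quarto ordine dell'$S_6$},
Rend. Sem. Mat. Univ. Padova \textbf{21} (1952), 406--409.

\bibitem{STV}
C.~Salgado, D.~Testa and A.~V\'arilly-Alvarado,
\emph{On the unirationality of del Pezzo surfaces of degree $2$},
J. Lond. Math. Soc. (2) \textbf{90} (2014), 121--139.

\bibitem{Segre}
B.~Segre,
\emph{Variazione continua ed omotopia in geometria algebrica},
Ann. Mat. Pura Appl. (4) \textbf{50} (1960), 1--186.

\bibitem{SK}
T.~Shioda and T.~Katsura,
\emph{On Fermat varieties},
T\^ohoku Math. J. (2) \textbf{31} (1979), 97--115.

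\bibitem{Veniani}
D.~C.~Veniani,
\emph{Lines on $K3$ quartic surfaces in characteristic $3$},
Manuscripta Math. \textbf{167} (2022), 675--701.

\end{thebibliography}

\end{document}
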